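\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dloc}{D_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\slim}{s-lim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the adiabatic pumping formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avron, Elgart, Graf, Sadun and Schnee proved that the adiabatic current of an
open quantum pump obeys the formula of B\"uttiker, Pr\^etre and Thomas. We give
a short, self-contained proof of their theorem under the same hypotheses,
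including zero temperature and uniformity in time. It rests on Green's
identity, Cook's method and an explicit formula for the kernel of the current
operator. Neither Mourre theory nor phase space propagation estimates are used.
\end{abstract}

\section{Introduction}

A quantum pump is a scatterer that drives charge between the leads attached to
it when its parameters are slowly changed. Suppose that there are $n$ leads,
each feeding the pump with independent electrons of unit charge up to the same
Fermi energy $\mu$. According to \cite{BPT,B}, the mean charge delivered to lead
$j$ is
\begin{equation}\label{bpt}
dQ_j=\frac{1}{2\pi}\bigl(\ii\,(dS)S^*\bigr)_{jj}\;,
\end{equation}
where $S$ is the scattering matrix, at energy $\mu$, of the pump held fixed in
its current configuration. Avron, Elgart, Graf, Sadun and Schnee \cite{AEGSS}
turned (\ref{bpt}) into a theorem. Our purpose is to prove that theorem by more
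elementary means. We begin with their setting.

\begin{itemize}
\item The \emph{Hilbert space} of one electron is
$\HH=\HH_0\oplus L^2(\R_+,\C^n)$. We write $\Pi_0$ for the projection onto the
pump space $\HH_0$, and $\Pi_j$ for the projection onto lead $j=1,\dots,n$.

\item The \emph{Hamiltonians} $H(s)$ are self-adjoint, depend on the epoch
$s=\varepsilon t$, and satisfy
\begin{align*}
&\text{(A1)}&&H(s)-H(s')\text{ is bounded and smooth in }s,\\
&\text{(A2)}&&\|(H(s)+\ii)^{-m}\Pi_0\|_1\le C\text{ for some $m$ and all }s,\\
&\text{(A3)}&&H(s)\psi=-\psi''\text{ for }\psi\in C_0^\infty(\R_+,\C^n),\\
&\text{(A4)}&&H(s)\text{ has no positive eigenvalues},\\
&\text{(A5)}&&H(s)=H_-\text{ for }s\le0.
\end{align*}
By A1 they have a common domain $D$. By A1 and A3,
\begin{equation}\label{conf}
H(s)-H(s')=\Pi_0\bigl(H(s)-H(s')\bigr)\Pi_0\;.
\end{equation}
The propagator solves
$\ii\varepsilon\,\partial_sU_\varepsilon(s,s')=H(s)U_\varepsilon(s,s')$ with
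$U_\varepsilon(s',s')=1$.

\item The \emph{state} at epoch $s$ is
\[
\rho_\varepsilon(s)=U_\varepsilon(s,s_-)\rho(H_-)U_\varepsilon(s_-,s)\;,
\]
which does not depend on the choice of $s_-\le0$. Here $\rho$ is a real function
of bounded variation with $\supp d\rho\subset(0,\infty)$. For the Fermi sea,
$d\rho$ is minus the unit mass at $\mu$.

\item The \emph{ammeter} is built from the self-adjoint generator of exterior
dilations,
\[
A=0\oplus\frac1{2\ii}\Bigl(\frac d{dx}v(x)+v(x)\frac d{dx}\Bigr)\;,
\]
where $v$ is smooth and nondecreasing, $v=0$ near $x=0$, and $v(x)=x$ for large
$x$. Let $f$ be smooth, with $f=0$ on $(-\infty,-1]$ and $f=1$ on $[1,\infty)$.
For $a>1$ the charge far out in lead $j$ is
\[
Q_j(a)=q_a(A)\Pi_j\;,\qquad q_a(\alpha)=f(\alpha-a)+f(-\alpha-a)\;.
\]
Given an energy cutoff $\chi\in C_0^\infty(0,\infty)$, the \emph{current} and
its expectation are
\begin{align*}
I_j(s,a)&=\chi(H(s))\,\ii[H(s),Q_j(a)]\,\chi(H(s))\;,\\
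\langle I\rangle_j(s,a,\varepsilon)&=\tr\bigl(\rho_\varepsilon(s)I_j(s,a)\bigr)\;.
\end{align*}
The first line defines a bounded operator once $H(s)$ is absorbed into the
adjacent cutoff.

\item The \emph{frozen scattering matrices} $S(s,E)$ are the fibers of the
scattering operator for $H(s)$ relative to the Neumann Laplacian $H_0$ on
$L^2(\R_+,\C^n)$.
\end{itemize}

\begin{thm}[{\cite[Thm.~1.1]{AEGSS}}]\label{main}
Assume A1--A5, and let $\chi=1$ on $\supp d\rho$. Then $I_j(s,a)$ is trace
class, $S=S(s,E)$ is smooth for $E>0$, and
\begin{equation}\label{result}
\lim_{a\to\infty}\lim_{\varepsilon\to0}\varepsilon^{-1}
\langle I\rangle_j(s,a,\varepsilon)
=-\frac{\ii}{2\pi}\int_0^\infty d\rho(E)\Bigl(\frac{dS}{ds}S^*\Bigr)_{jj}\;.
\end{equation}
Both limits are uniform for $s$ in compact intervals. In particular they may be
integrated over $s$ to give the transferred charge
$\varepsilon^{-1}\int_0^sds'\,\langle I\rangle_j(s',a,\varepsilon)$.
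\end{thm}

\noindent{\bf Remark.} The proof shows that the outer limit is reached with an
error $O(a^{-N})$ for every $N$. It uses A2 only as a compactness assumption,
and it needs no lower bound on $H(s)$.

\medskip
Here is the argument in outline. Diagonalize $H(s)$ by its scattering states,
and let $V(E,E')$ be the kernel of $\dot H(s)$ in this representation. The
current then has a smooth kernel $K(E,E')$. Up to a small error, $K$ is the sum
of an outgoing and an incoming term, which depend on $a$ only through the phases
$(E'/E)^{\pm\ii a/2}$. To first order in $\varepsilon$ the expected current is
\[
\ii\varepsilon\iint dE\,dE'\,\frac{\rho(E)-\rho(E')}{(E-E'-\ii0)^2}
\tr\bigl(V(E,E')K(E',E)\bigr)\;.
\]
The numerator cancels one power of $E-E'$ and leaves the measure $d\rho$. As
$a\to\infty$, the remaining pole retains the outgoing term and discards the
incoming one. The outcome is $-\varepsilon\int d\rho(E)\,V_{jj}(E,E)$, and
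Green's identity gives $V(E,E)=(\ii/2\pi)\dot SS^*$.

Three points account for the gain over \cite{AEGSS}.

1) By A3 the scattering states are plane waves in the leads. We construct them
directly, and the only decay estimate we need follows by an integration by parts
in $E$. This replaces the Mourre estimate, the resolvent smoothness theorem and
the minimal velocity bounds. It does tie the method to exactly free leads.

2) The kernel of the current is computed outright. Its trace class property, its
vanishing in equilibrium and its behavior for large $a$ are all read off from
one formula. This replaces the commutator expansions and the trace norm
estimates for products of functions of $H$ and of $A$.

3) The adiabatic limit comes from an exact intertwining relation that holds for
every bounded Borel function $\rho$. The limit $a\to\infty$ is taken at each
point of $\supp d\rho$ separately. The Fermi sea is therefore treated directly.

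\medskip
We know of no rigorous proof of Theorem~\ref{main} other than that of
\cite{AEGSS}, whose methods were later applied to the Landauer--B\"uttiker
formula in \cite{BP}. From \cite{AEGSS} we keep the division of the work into
two limits and the first order wave operator $\Omega^{(1)}$. Our
Prop.~\ref{adiab} is their Prop.~4.1 for the total current, written in terms of
kernels. None of their results is used. At the level of physical rigor, the
closest arguments are those of Entin-Wohlman, Aharony and Levinson \cite{EAL},
who work with instantaneous scattering states and obtain the diagonal part of
(\ref{Sdot}), and of Cohen \cite{C}, who derives (\ref{bpt}) from the Kubo
formula. Describing the driven state by time dependent scattering theory is an
established idea; see \cite{NT,AEGS1,AEGS2,CDP}. The Mellin transform was used
in scattering theory by Perry \cite{P}, and it appears in the appendix of
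\cite{AEGSS}. Our construction of scattering states is a one-dimensional version
of standard black box arguments \cite{SZ}.

Sect.~\ref{sec:S} sets up the energy representation, and Sect.~\ref{sec:I}
computes the current in it. The limits $\varepsilon\to0$ and $a\to\infty$ are
taken in Sects.~\ref{sec:ad} and \ref{sec:sc}. The Appendix supplies the
outgoing solutions.

As for notation, $E=k^2$ with $k>0$, a dot means $\partial_s$, and inner
products are linear on the right. The standard basis of $\C^n$ is $(e_i)$, and
$P_j=e_je_j^*$. A function of $x\in[0,\infty)$ acts on $\HH_0$ through its value
at $x=0$. The epoch $s$ ranges over a fixed compact interval, on which all
constants are uniform. We usually omit $s$, writing $H$ for $H(s)$.

\section{The scattering matrix}\label{sec:S}

Everything we need about the frozen pump follows from Green's identity, once
outgoing solutions are known to exist.

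By A3, the lead component $u$ of any $\psi\in D$ lies in the Sobolev space
$W^2(\R_+,\C^n)$, and the lead component of $H\psi$ is $-u''$. Conversely, since
$H$ is closed, $D$ contains $0\oplus u$ whenever $u\in W^2$ vanishes near $x=0$.
Hence $H$ extends to the space $\Dloc$ of all $\psi=\psi_0\oplus u$ such that
$\zeta\psi\in D$ for every $\zeta\in C_0^\infty[0,\infty)$ that equals $1$ near
$0$. We call $h\in\HH$ \emph{local} if it lies in
$\HH_L=\HH_0\oplus L^2([0,L],\C^n)$ for some $L$. Local vectors can be paired
with elements of $\Dloc$.

Suppose that $\psi_1,\psi_2\in\Dloc$ have lead components
$u_l=c_l^+\e^{\ii kx}+c_l^-\e^{-\ii kx}$ for large $x$. Green's identity reads
\begin{equation}\label{green}
\langle(H-E)\psi_1,\psi_2\rangle-\langle\psi_1,(H-E)\psi_2\rangle
=2\ii k\bigl(\langle c_1^+,c_2^+\rangle-\langle c_1^-,c_2^-\rangle\bigr)\;.
\end{equation}
Indeed, for large $L$ only $\HH_L$ contributes to the left side. Cut off
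$\psi_1,\psi_2$ beyond $L+1$, use the symmetry of $H$, and integrate by parts
over $x>L$. What remains is the Wronskian
$\langle u_1,u_2'\rangle-\langle u_1',u_2\rangle$ at $L$, which is the right
side. We call $c^+$ and $c^-$ the outgoing and incoming amplitudes, and we say
that $\psi$ is \emph{outgoing} if $c^-=0$.

\begin{lem}\label{out}
For $E>0$ and local $h$, the equation $(H-E)\psi=h$ has exactly one outgoing
solution $\psi=G(E)h$. Compressed to any $\HH_L$, the operator $G(E)$ is bounded
and smooth in $(s,E)$. Moreover
$\langle h,(H-E-\ii\delta)^{-1}h\rangle\to\langle h,G(E)h\rangle$ as
$\delta\downarrow0$, locally uniformly in $E$.
\end{lem}

The proof is in the Appendix. Given $c\in\C^n$, put
$\xi=(1-\zeta)\e^{-\ii kx}c$ with $\zeta$ as above. Then $\xi-G(E)(H-E)\xi$ is
the unique solution of $(H-E)\psi=0$ with incoming amplitude $c$. Denote its
outgoing amplitude by $S(E)c$. By (\ref{green}) the matrix $S(E)$ is unitary. We
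may therefore label the solutions by their outgoing amplitudes: let $\Psi(E)c$
be the solution whose lead component is
\begin{equation}\label{Psi}
(4\pi k)^{-1/2}\bigl(\e^{\ii kx}c+\e^{-\ii kx}S(E)^*c\bigr)\;,\qquad x>0\;.
\end{equation}
By Lemma~\ref{out}, $S(E)$ and $\Pi_0\Psi(E)$ are smooth in $(s,E)$. By
(\ref{conf}), so is the $n\times n$ matrix
\[
V(E,E')=\Psi(E)^*\dot H\,\Psi(E')\;,
\]
as a function of $(s,E,E')$. Let $\HH_+$ be the spectral subspace of $H$ for
$(0,\infty)$, with projection $P_+$.

\begin{prop}\label{spec}
(a) We have
\begin{equation}\label{Sdot}
\dot S(E)S(E)^*=-2\pi\ii\,V(E,E)\;.
\end{equation}
(b) The map $(\FF h)(E)=\Psi(E)^*h$, defined for local $h$, extends to an
operator that vanishes on $\HH_+^\perp$ and is unitary from $\HH_+$ onto
$L^2(\R_+,dE;\C^n)$. It turns $H$ into multiplication by $E$. The matrices
$S(E)$ are the frozen scattering matrices.\\
(c) If $\phi\in C_0^\infty(\R_+,\C^n)$ is supported in a fixed compact set, then
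\begin{equation}\label{decay}
\|\Pi_0\e^{-\ii Ht}\FF^*\phi\|\le C_N\|\phi\|_{C^N}(1+|t|)^{-N}\;.
\end{equation}
\end{prop}

\begin{proof}[{\bf Proof.}]
Applying (\ref{green}) to $\Psi(E)c$ and $G(E)h$ shows that the outgoing
amplitude of $G(E)h$ is
\begin{equation}\label{amp}
b=\ii(\pi/k)^{1/2}\,\Psi(E)^*h\;.
\end{equation}

(a) The solution with incoming amplitude $c$ is
$\psi(s)=(4\pi k)^{1/2}\Psi(s)S(s)c$. The difference $\psi(s')-\psi(s)$ is
outgoing, and $H(s)-E$ maps it to $-(H(s')-H(s))\psi(s')$. By (\ref{amp}),
\[
S(s')-S(s)=-2\pi\ii\,\Psi(s)^*\bigl(H(s')-H(s)\bigr)\Psi(s')S(s')\;.
\]
Divide by $s'-s$ and let $s'\to s$.

(b, c) Taking $\psi_1=\psi_2=G(E)h$ in (\ref{green}) gives
$\Imag\langle h,G(E)h\rangle=k|b|^2=\pi|\Psi(E)^*h|^2$. By Lemma~\ref{out} and
Stone's formula, the spectral measure of $h$ on $(0,\infty)$ is
$|\Psi(E)^*h|^2dE$. Thus $\FF$ extends to $\HH$, and $\FF^*g(E)\FF=g(H)P_+$ for
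bounded Borel functions $g$. Expanding $\|\FF g(H)h-g\FF h\|^2$ now shows that
$\FF g(H)=g\FF$. By duality,
\begin{equation}\label{packet}
\e^{-\ii Ht}\FF^*\phi=\int_0^\infty dE\,\e^{-\ii Et}\,\Psi(E)\phi(E)
\end{equation}
for bounded $\phi$ of compact support. Applying $\Pi_0$ and integrating by parts
proves (c).

For $\phi\in C_0^\infty$, insert (\ref{Psi}) into (\ref{packet}). As
$t\to\pm\infty$, the term with $\e^{\mp\ii kx}$ has a non-stationary phase. It
is $O((x+|t|)^{-1})$ and so tends to zero in norm, as does the pump component.
The same applies to $H_0$, for which $S=1$ and the corresponding map $\FF_0$ is
the unitary cosine transform. Comparing the surviving terms, we find that the
wave operators $W_\pm=\slim_{t\to\pm\infty}\e^{\ii Ht}\e^{-\ii H_0t}$, defined
on $L^2(\R_+,\C^n)\subset\HH$, are
\[
W_+=\FF^*\FF_0\;,\qquad W_-=\FF^*S\FF_0\;.
\]
Since $W_+$ is an isometry, $\FF\FF^*=1$. Hence $W_+^*W_-=\FF_0^*S\FF_0$.
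\end{proof}

\section{The current operator}\label{sec:I}

The charge $Q_j(a)$ is a function of $A$, and the scattering states are plane
waves in the leads. To find the kernel of $I=I_j(s,a)$ it is thus enough to
expand a plane wave in eigenfunctions of $A$. Set
\[
\lambda=\tfrac12\log(E/E')\;,\qquad
\gamma(\lambda)=\frac{\sinh\lambda}{\lambda}\int d\alpha\,f'(\alpha)\e^{-\ii\alpha\lambda}\;.
\]
The function $\gamma$ is smooth, and $\gamma(0)=1$.

\begin{prop}\label{kernel}
The operator $\FF I\FF^*$ has the integral kernel
\begin{multline}\label{K}
K(E,E')=\frac{\chi(E)\chi(E')}{2\pi}\Bigl(\e^{-\ii a\lambda}\gamma(\lambda)P_j
-\e^{\ii a\lambda}\gamma(-\lambda)S(E)P_jS(E')^*\\
+(E-E')R_a(E,E')\Bigr)\;,
\end{multline}
where $R_a$ is smooth in $(s,E,E')$ and, on compact sets, is $O(a^{-N})$ for
every $N$.
\end{prop}

\begin{proof}[{\bf Proof.}]
Let $[0,x_0]$ be the zero set of $v$, and let $v(x)=x$ for $x\ge x_1$. Define
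$y(x)$ on $(x_0,\infty)$ by $y'=1/v$ and $y=\log x$ for $x\ge x_1$. Since
$v(x)\le C(x-x_0)$, the range of $y$ is $\R$. On a single lead $A$ vanishes on
$L^2(0,x_0)$. The map sending $u$ to $\sqrt v\,u$, viewed as a function of $y$,
is unitary from $L^2(x_0,\infty)$ to $L^2(\R)$ and turns $A$ into $-\ii\,d/dy$.
Let $M$ be this map followed by the Fourier transform, extended by zero on
$L^2(0,x_0)$. As $q_a(0)=0$, we have $q_a(A)=M^*q_a(\alpha)M$.

For $v(x)\equiv x$ the same construction gives the Mellin transform
\[
(M_0u)(\alpha)=(2\pi)^{-1/2}\int_0^\infty dx\,x^{-1/2-\ii\alpha}u(x)\;.
\]
The two maps agree on functions vanishing on $[0,x_1]$. Therefore
$M=M_0+(M-M_0)\zeta$ for any $\zeta\in C_0^\infty[0,\infty)$ equal to $1$ on
$[0,x_1]$.

Now let $\phi\in C_0^\infty(\R_+,\C^n)$, and let $u$ be the component of
$\FF^*\phi$ in lead $j$. It is a rapidly decreasing superposition of the waves
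(\ref{Psi}). To compute $M_0u$, insert a factor $\e^{-\delta x}$ and use
\[
\int_0^\infty dx\,x^{z-1}\e^{-\delta x\pm\ii kx}=\Gamma(z)(\delta\mp\ii k)^{-z}
\;\longrightarrow\;\Gamma(z)k^{-z}\e^{\pm\ii\pi z/2}\qquad(\delta\downarrow0)
\]
with $z=\frac12-\ii\alpha$. We obtain
$(Mu)(\alpha)=\int dE\,w(\alpha,E)\phi(E)$, where $w=w_0+w_1$ and
\begin{align*}
w_0(\alpha,E)&=(4\pi E)^{-1/2}k^{\ii\alpha}
\bigl(m_+(\alpha)e_j^*+m_-(\alpha)e_j^*S(E)^*\bigr)\;,\\
w_1(\cdot,E)&=(4\pi k)^{-1/2}(M-M_0)\,\zeta
\bigl(\e^{\ii kx}e_j^*+\e^{-\ii kx}e_j^*S(E)^*\bigr)\;.
\end{align*}
Here $m_\pm(\alpha)=(2\pi)^{-1/2}\Gamma(z)\e^{\pm\ii\pi z/2}$. The identity
$|\Gamma(z)|^2=\pi/\cosh\pi\alpha$ gives
\[
|m_\pm(\alpha)|^2=\bigl(1+\e^{\mp2\pi\alpha}\bigr)^{-1}\;.
\]
So $|m_\pm|^2-1_{\pm\alpha>0}$ and $\bar m_+m_-$ decay exponentially. The
derivatives of $w_0$ in $(s,E)$ grow at most polynomially in $\alpha$. For
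$\xi\in C_0^\infty[0,\infty)$ we have $\alpha^NM\xi=MA^N\xi$, and likewise for
$M_0$. Hence $\alpha^Nw_1$ is, for every $N$, a smooth function of $(s,E)$ with
values in $L^2(d\alpha)$. Together these facts give
\begin{equation}\label{ww}
w(\alpha,E)^*w(\alpha,E')=\frac{\e^{-\ii\alpha\lambda}}{4\pi\sqrt{EE'}}
\Bigl(1_{\alpha>0}P_j+1_{\alpha<0}S(E)P_jS(E')^*\Bigr)+r\;,
\end{equation}
where every $\alpha^Nr$ is a smooth function of $(s,E,E')$ with values in
$L^1(d\alpha)$.

For test functions $\phi_1,\phi_2$, the matrix element
$\langle\FF^*\phi_1,I\FF^*\phi_2\rangle$ equals
\[
\int d\alpha\,q_a(\alpha)\iint dE\,dE'\;\ii(E-E')\chi(E)\chi(E')\,
\phi_1(E)^*w(\alpha,E)^*w(\alpha,E')\phi_2(E')\;.
\]
Insert (\ref{ww}). The term $r$ yields $R_a=2\pi\ii\int d\alpha\,q_ar$. This is
$O(a^{-N})$ because $q_a$ vanishes for $|\alpha|<a-1$. In the other two terms
$q_a(\alpha)1_{\pm\alpha>0}=f(\pm\alpha-a)$ and
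\[
\frac{\ii(E-E')}{4\pi\sqrt{EE'}}\,\e^{-\ii\alpha\lambda}
=-\frac{\sinh\lambda}{2\pi\lambda}\,\partial_\alpha\e^{-\ii\alpha\lambda}\;.
\]
Integrate by parts in $\alpha$. There are no boundary terms, since the integral
of $\e^{-\ii\alpha\lambda}$ against a test function of $(E,E')$ decays rapidly
in $\alpha$. The $\alpha$-integral now runs over a compact set and may be done
first. This gives (\ref{K}).
\end{proof}

A smooth kernel is a rapidly convergent sum of kernels of rank one. To be
specific, let $J\subset(0,\infty)$ be a compact interval containing $\supp\chi$
in its interior. Let $\tilde\chi$ be real, smooth and supported in $J$, with
$\tilde\chi\chi=\chi$. Let $(\phi_p)$ enumerate the functions
$\tilde\chi(E)\e^{2\pi\ii lE/|J|}e_i$, where $l\in\mathbb Z$ and $1\le i\le n$.
Expanding $K$ in a Fourier series on $J\times J$ and multiplying by
$\tilde\chi(E)\tilde\chi(E')$, we get
\begin{equation}\label{series}
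K(E,E')=\sum_{p,q}c_{pq}\,\phi_p(E)\phi_q(E')^*\;,\qquad
\sum_{p,q}\sup_s|c_{pq}|\,\|\phi_p\|_{C^5}\|\phi_q\|_{C^5}<\infty
\end{equation}
for each fixed $a$. Since $I=P_+IP_+$, it follows that $I$ is trace class and
that
\begin{equation}\label{trace}
\tr(BI)=\sum_{p,q}c_{pq}\langle\FF^*\phi_q,B\FF^*\phi_p\rangle
\end{equation}
for bounded $B$. By (\ref{K}), $K(E,E)$ is a multiple of $P_j-SP_jS^*$, which
has trace zero. Thus the current vanishes in equilibrium:
\begin{equation}\label{equil}
\tr\bigl(\rho(H)I\bigr)=\int dE\,\rho(E)\tr K(E,E)=0\;.
\end{equation}

\section{The adiabatic limit}\label{sec:ad}

A wave packet, run backwards from epoch $s$, has left the pump long before the
Hamiltonian has changed appreciably. The true dynamics is therefore related to
the frozen one by a wave operator close to the identity. This leads to a Kubo
formula. Throughout this section $a$ is fixed and $0<\varepsilon\le1$.

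\begin{prop}\label{adiab}
As $\varepsilon\to0$, the quantity
$\varepsilon^{-1}\langle I\rangle_j(s,a,\varepsilon)$ converges, uniformly in
$s$, to
\begin{equation}\label{kubo}
\Lambda(s,a)=\ii\int_{-\infty}^0dt\,t\iint dE\,dE'\,\e^{\ii(E-E')t}
\bigl(\rho(E)-\rho(E')\bigr)F(E,E')\;,
\end{equation}
where $F(E,E')=\tr\bigl(V(E,E')K(E',E)\bigr)$.
\end{prop}

We write $U(t)=U_\varepsilon(s,s+\varepsilon t)$ and
$\rho_\varepsilon=\rho_\varepsilon(s)$. For $\psi=\FF^*\phi$ with $\phi$ smooth
and supported in a fixed compact set, define
\[
\Omega^{(1)}\psi=-\ii\int_{-\infty}^0dt\,t\,\e^{\ii Ht}\dot H\e^{-\ii Ht}\psi\;.
\]
By (\ref{conf}) and (\ref{decay}),
$\|\Omega^{(1)}\psi\|\le C\|\phi\|_{C^5}$.

\begin{lem}\label{wave}
The limit $\Omega=\slim_{t\to-\infty}U(t)\e^{-\ii Ht}$ exists on $\HH_+$ and is
an isometry. It satisfies
\begin{equation}\label{inter}
\rho_\varepsilon\,\Omega=\Omega\,\rho(H)\;.
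\end{equation}
For $\psi=\FF^*\phi$ as above,
\begin{equation}\label{expand}
\|(\Omega-1-\varepsilon\Omega^{(1)})\psi\|\le C\varepsilon^2\|\phi\|_{C^5}\;.
\end{equation}
For every fixed $\phi\in L^2$ we have $\|(\Omega-1)\FF^*\phi\|\to0$ as
$\varepsilon\to0$, uniformly in $s$.
\end{lem}

\begin{proof}[{\bf Proof.}]
Let $t\le0$ and $\Delta(t)=H(s+\varepsilon t)-H(s)$. By A1 and A5,
$\|\Delta(t)\|\le C\varepsilon|t|$ and
$\|\Delta(t)-\varepsilon t\dot H\|\le C\varepsilon^2t^2$. Duhamel's formula
reads
\begin{equation}\label{duh}
U(t)\e^{-\ii Ht}=1-\ii\int_t^0dt'\,U(t')\Delta(t')\e^{-\ii Ht'}\;.
\end{equation}
It gives $\|U(t)-\e^{\ii Ht}\|\le C\varepsilon t^2$, whence
\[
\|U(t)\Delta(t)-\varepsilon t\,\e^{\ii Ht}\dot H\|\le C\varepsilon^2(1+|t|)^3\;.
\]
Apply (\ref{duh}) to $\psi$. Since $\Delta=\Delta\Pi_0$ and
$\dot H=\dot H\Pi_0$, the bound (\ref{decay}) with $N=5$ shows that the integral
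converges as $t\to-\infty$ and that (\ref{expand}) holds. This is Cook's method
\cite{RS}. By density $\Omega$ exists on all of $\HH_+$. The last claim follows
from (\ref{expand}) and $\|\Omega-1\|\le2$, on approximating $\phi$ in $L^2$ by
a test function that does not depend on $s$.

Finally, choose $t_0\le0$ with $s+\varepsilon t_0\le0$. For $t\le t_0$ we have
$U(t)=U(t_0)\e^{\ii H_-(t-t_0)}$ by A5. Hence
\[
\Omega=U(t_0)\e^{-\ii H_-t_0}W\;,\qquad
W=\slim_{t\to-\infty}\e^{\ii H_-t}\e^{-\ii Ht}\ \text{ on }\HH_+\;.
\]
The operator $W$ intertwines the groups generated by $H$ and $H_-$, and
therefore all bounded Borel functions of them. As
$\rho_\varepsilon=U(t_0)\rho(H_-)U(t_0)^*$, this proves (\ref{inter}).
\end{proof}

\begin{proof}[{\bf Proof} {\rm of Prop.~\ref{adiab}.}]
Let $\psi_p=\FF^*\phi_p$ and $X=\Omega-1$. Substitute $\psi=\Omega\psi-X\psi$ on
both sides of $\rho_\varepsilon$. By (\ref{inter}) and $\Omega^*\Omega=1$ we
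obtain the exact identity
\begin{multline*}
\langle\psi_q,(\rho_\varepsilon-\rho(H))\psi_p\rangle\\
=-\langle\Omega\rho(H)\psi_q,X\psi_p\rangle
-\langle X\psi_q,\Omega\rho(H)\psi_p\rangle
+\langle X\psi_q,\rho_\varepsilon X\psi_p\rangle\;.
\end{multline*}
Divide by $\varepsilon$. By (\ref{expand}) the result is bounded by
$C\|\phi_p\|_{C^5}\|\phi_q\|_{C^5}$. Since $\rho(H)\psi_p=\FF^*(\rho\phi_p)$,
Lemma~\ref{wave} shows that it converges, uniformly in $s$, to
\begin{multline*}
-\langle\rho(H)\psi_q,\Omega^{(1)}\psi_p\rangle
-\langle\Omega^{(1)}\psi_q,\rho(H)\psi_p\rangle\\
=\ii\int_{-\infty}^0dt\,t\iint dE\,dE'\,\e^{\ii(E-E')t}
\bigl(\rho(E)-\rho(E')\bigr)\phi_q(E)^*V(E,E')\phi_p(E')\;.
\end{multline*}
The equality is (\ref{packet}). By (\ref{decay}) the inner integral is at most
$C(1+|t|)^{-5}\|\phi_p\|_{C^5}\|\phi_q\|_{C^5}$. Now multiply by $c_{pq}$ and
sum. By (\ref{series}) the sum commutes with the limit and with the integrals.
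By (\ref{trace}) and (\ref{equil}) this gives the claim.
\end{proof}

\section{The scattering limit}\label{sec:sc}

It remains to move the ammeter away from the pump. Since $a$ enters the leading
terms of (\ref{K}) only through two phases, this is a matter of Fourier analysis
in one variable.

\begin{prop}\label{far}
For every $N$, and uniformly in $s$,
\[
\Lambda(s,a)=-\int d\rho(\mu)\,V_{jj}(\mu,\mu)+O(a^{-N})\qquad(a\to\infty)\;.
\]
\end{prop}

\begin{proof}[{\bf Proof.}]
For almost all $(E,E')$ we have $\rho(E)-\rho(E')=\int_{E'}^Ed\rho(\mu)$. The
pairs $(E,E')$ that enclose a given $\mu$ are parametrized by
\[
E=\mu+\tau\omega\;,\qquad E'=\mu-(1-\tau)\omega\;,\qquad
0\le\tau\le1\;,\quad\omega\in\R\;,
\]
with Jacobian $|\omega|$. The double integral in (\ref{kubo}) thus equals
\[
\int d\rho(\mu)\int_0^1d\tau\int d\omega\;\omega\,\e^{\ii\omega t}F(E,E')\;.
\]
As $F$ is smooth and of compact support, the $\omega$-integral decays rapidly in
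$t$, uniformly in $\mu$ and $\tau$. We may therefore do the $t$-integral next.
Write $\omega\e^{\ii\omega t}=-\ii\partial_t\e^{\ii\omega t}$, integrate by
parts, and use the distributional identity
$\ii\int_{-\infty}^0dt\,\e^{\ii\omega t}=(\omega-\ii0)^{-1}$. The result is
\begin{equation}\label{pole}
\Lambda(s,a)=\ii\int d\rho(\mu)\int_0^1d\tau\int d\omega\,
\frac{F(E,E')}{\omega-\ii0}\;.
\end{equation}

Now insert (\ref{K}), noting that the exchange of $E$ and $E'$ reverses the sign
of $\lambda$. In the term with $R_a$ the factor $E'-E=-\omega$ cancels the pole,
so this term is $O(a^{-N})$. In the other two terms we use $\lambda$ as the
variable of integration. The function
\[
\omega(\lambda)=\frac{\mu(\e^{2\lambda}-1)}{\tau+(1-\tau)\e^{2\lambda}}
\]
has a positive derivative and vanishes at $0$. From
$(\omega-\ii0)^{-1}=\mathrm{p.v.}\,\omega^{-1}+\ii\pi\delta(\omega)$ we get
\[
\frac{d\omega}{\omega-\ii0}
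=\frac{\lambda\,\omega'(\lambda)}{\omega(\lambda)}\,\frac{d\lambda}{\lambda-\ii0}\;,
\]
where the prefactor is smooth and equals $1$ at $\lambda=0$. The two terms thus
contribute to the $\omega$-integral in (\ref{pole}) the amounts
\begin{equation}\label{two}
\int d\lambda\,\frac{\e^{\pm\ii a\lambda}\Phi_\pm(\lambda)}{\lambda-\ii0}
=\ii\int_{-\infty}^{\pm a}dt\int d\lambda\,\e^{\ii t\lambda}\Phi_\pm(\lambda)\;.
\end{equation}
The functions $\Phi_\pm$ do not depend on $a$, and they stay in a bounded subset
of $C_0^\infty(\R)$ as $s$, $\tau$ and $\mu\in\supp d\rho$ vary. The upper sign
belongs to the first term of (\ref{K}). Since $\chi(\mu)=\gamma(0)=1$, we have
$\Phi_+(0)=V_{jj}(\mu,\mu)/2\pi$.

The Fourier transforms of $\Phi_\pm$ decay rapidly. Hence (\ref{two}) is
$O(a^{-N})$ for the lower sign. For the upper sign, Fourier inversion gives
\[
2\pi\ii\,\Phi_+(0)+O(a^{-N})=\ii V_{jj}(\mu,\mu)+O(a^{-N})\;.
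\]
Insert this into (\ref{pole}) and recall that $d\rho$ has finite total
variation.
\end{proof}

\begin{proof}[{\bf Proof} {\rm of Theorem~\ref{main}.}]
The smoothness of $S$ was shown in Sect.~\ref{sec:S}, and the trace class
property in Sect.~\ref{sec:I}. By Props.~\ref{adiab} and \ref{far} both limits
in (\ref{result}) exist uniformly in $s$, and the double limit is
$-\int d\rho(E)\,V_{jj}(E,E)$. By (\ref{Sdot}) this is the right side of
(\ref{result}). Finally, $\langle I\rangle_j$ is continuous in $s$, because the
series (\ref{trace}) with $B=\rho_\varepsilon(s)$ has continuous terms and
converges uniformly. The limits may therefore be integrated over $s$.
\end{proof}

\appendix
\section{Appendix. Outgoing solutions}

We prove Lemma~\ref{out} by changing the equation far out in the leads, in such
a way that outgoing waves become square integrable.

\begin{proof}[{\bf Proof} {\rm of Lemma~\ref{out}.}]
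Suppose that $\psi$ is outgoing and $(H-E)\psi=0$. By (\ref{green}) its
amplitude vanishes, so $\psi\in D$. Then $\psi=0$ by A4. This proves uniqueness.

For existence fix $L$, and choose a smooth real function $\beta$ with $\beta=0$
on $[0,L+1]$ and $\beta(x)=x$ for large $x$. For $\Real k>0$ and $\Imag k\ge0$
consider the bounded operator
\[
T(s,k)=H(s)+(\ii k-\beta')^2-\beta''\;:\;D\to\HH\;,
\]
where $D$ carries the graph norm. It differs from the invertible operator
$H-(k+\ii)^2$ by a bounded function of $x$ with bounded support. Such a function
is compact as a map $D\to\HH$. On the leads this is Rellich's theorem. On the
pump, A2 makes $g(H)\Pi_0$ compact for $g\in C_0^\infty(\R)$. By norm
approximation so is $(H+\ii)^{-1}\Pi_0$, and hence its adjoint. Thus $T(s,k)$ is
Fredholm of index zero.

Let $T(s,k)\psi=h\in\HH_L$. For $x>L$ the lead component of $\psi$ solves
\[
u''=\bigl((\ii k-\beta')^2-\beta''\bigr)u\;.
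\]
One scalar solution is $\e^{\ii kx-\beta}$, and any independent one grows
exponentially. So $u=b\,\e^{\ii kx-\beta}$ for $x>L$, with some $b\in\C^n$. It
follows that $\e^\beta\psi$ agrees with $\psi$ on $\HH_{L+1}$, equals
$b\,\e^{\ii kx}$ for $x>L$, and solves
\[
(H-k^2)\,\e^\beta\psi=h\;.
\]

For $k>0$, the case $h=0$ and uniqueness show that $T(s,k)$ is injective, hence
invertible. We can therefore set $G(E)h=\e^\beta T(s,k)^{-1}h$. Since $T$ is
smooth in $s$ and polynomial in $k$, its inverse exists and is smooth for
$(s,k)$ in a neighborhood of $\R\times(0,\infty)$. If $\Imag k>0$, then
$\e^\beta T^{-1}h$ lies in $D$, and so it equals $(H-k^2)^{-1}h$. Consequently
\[
\langle h,(H-k^2)^{-1}h\rangle=\langle h,T(s,k)^{-1}h\rangle\;,
\]
and the right side is continuous up to $k>0$, where it equals
$\langle h,G(E)h\rangle$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEGS1} J.E. Avron, A. Elgart, G.M. Graf and L. Sadun,
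\emph{Time-energy coherent states and adiabatic scattering},
J. Math. Phys. \textbf{43} (2002), 3415; arXiv:math-ph/0202021.

\bibitem{AEGS2} J.E. Avron, A. Elgart, G.M. Graf and L. Sadun,
\emph{Transport and dissipation in quantum pumps},
J. Stat. Phys. \textbf{116} (2004), 425; arXiv:math-ph/0305049.

\bibitem{AEGSS} J.E. Avron, A. Elgart, G.M. Graf, L. Sadun and K. Schnee,
\emph{Adiabatic charge pumping in open quantum systems},
Comm. Pure Appl. Math. \textbf{57} (2004), 528; arXiv:math-ph/0209029.

\bibitem{BP} R. Ben S\^aad and C.-A. Pillet,
\emph{A geometric approach to the Landauer--B\"uttiker formula},
J. Math. Phys. \textbf{55} (2014), 075202; arXiv:1402.1480.

\bibitem{B} P.W. Brouwer,
\emph{Scattering approach to parametric pumping},
Phys. Rev. B \textbf{58} (1998), R10135.

\bibitem{BPT} M. B\"uttiker, H. Thomas and A. Pr\^etre,
\emph{Current partition in multiprobe conductors in the presence of slowly
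oscillating external potentials},
Z. Phys. B \textbf{94} (1994), 133.

\bibitem{C} D. Cohen,
\emph{Quantum pumping and dissipation: from closed to open systems},
Phys. Rev. B \textbf{68} (2003), 201303; arXiv:cond-mat/0304678.

\bibitem{CDP} H.D. Cornean, P. Duclos and R. Purice,
\emph{Adiabatic non-equilibrium steady states in the partition free approach},
Ann. Henri Poincar\'e \textbf{13} (2012), 827; arXiv:1006.4272.

\bibitem{EAL} O. Entin-Wohlman, A. Aharony and Y. Levinson,
\emph{Adiabatic transport in nanostructures},
Phys. Rev. B \textbf{65} (2002), 195411; arXiv:cond-mat/0201073.

\bibitem{NT} H. Narnhofer and W. Thirring,
\emph{Adiabatic theorem in quantum statistical mechanics},
Phys. Rev. A \textbf{26} (1982), 3646.

\bibitem{P} P.A. Perry,
\emph{Mellin transforms and scattering theory I. Short range potentials},
Duke Math. J. \textbf{47} (1980), 187.

\bibitem{RS} M. Reed and B. Simon,
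\emph{Methods of Modern Mathematical Physics III: Scattering Theory},
Academic Press, 1979.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski,
\emph{Complex scaling and the distribution of scattering poles},
J. Amer. Math. Soc. \textbf{4} (1991), 729.

\end{thebibliography}
\end{document}
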